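\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\Box$\par}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{On a theorem of Kohnen and Mason\\ on generalized modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $f$ be a normalized parabolic generalized modular function on a congruence subgroup, with rational Fourier coefficients whose denominators involve only finitely many primes. Kohnen and Mason showed that the character of $f$ has finite order precisely when certain initial coefficients of the unitary factor in the canonical decomposition of $f$ are algebraic. We give a short elementary proof, which shows that both conditions always hold. It uses Jensen's inequality, the box principle and the existence of integral bases for spaces of cusp forms. No transcendence theorem or algebraicity criterion is quoted.
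\end{abstract}

\section{Introduction}

Let $\Gamma$ be a congruence subgroup of $\Gamma_1:=SL_2(\Z)$, acting on the upper half-plane $\HH$. Following Knopp and Mason \cite{KM1}, a \emph{parabolic generalized modular function} (PGMF) on $\Gamma$ is a function $f$, holomorphic on $\HH$ and meromorphic at the cusps, such that
$$f(\gamma z)=\chi(\gamma)f(z)\qquad(\gamma\in\Gamma)$$
for a homomorphism $\chi:\Gamma\to\C^*$ which is trivial on the parabolic elements of trace $2$. One does not require $|\chi|=1$. We take $f$ to be \emph{normalized}, that is,
$$f(z)=\sum_{n\geq h}a(n)q_N^n,\qquad a(h)=1,\qquad q_N:=e^{2\pi iz/N},$$
for some integers $h$ and $N\geq1$. By \cite{KM2} there is exactly one way of writing
$$f=f_1f_0\leqno(1)$$
with normalized PGMFs $f_1$ of unitary character and $f_0$ of empty divisor. This is the \emph{canonical decomposition} of $f$.

\medskip
Kohnen and Mason conjectured in \cite{KoM1} that $\chi$ has finite order if the $a(n)$ are integers. In \cite{KoM2} they assumed only that the $a(n)$ are rational and $p$-integral for almost all primes $p$, and proved that $\chi$ then has finite order exactly when a specified number of initial coefficients of $f_1$ are algebraic. Their proof treats the two factors in (1) separately. For $f_1$ it uses the transcendence theorem of Scholl and Waldschmidt (\cite{Sc}, \cite{W}) on differentials of the third kind. For $f_0$ it uses a theorem from \cite{KoM1} which rests on the analytic theory of Dirichlet series.

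\medskip
Two other deep results bear on the question. Calegari, Dimitrov and Tang settled the case of bounded denominators as part of their work on the unbounded denominators conjecture (\cite{CDT1}, Sect.~7); the hypothesis of \cite{KoM2} is strictly weaker than this. Also, after expanding $f$ in powers of $j^{-1/N}$, one can deduce the finiteness of $\chi$ from Grothendieck's $p$-curvature conjecture in rank one on curves. That case is a theorem of D.~and G.~Chudnovsky (\cite{CC}, Thm.~8.1; see also \cite{A}, \cite{B}), and its proof passes through the uniformization of Jacobians. What we offer is therefore a new proof, and we make no claim of priority for the statement of Theorem \ref{thm1} below.

\medskip
In this paper we show directly that $\chi$ has finite order, using neither (1) nor any of the results just mentioned. There are two ingredients. The first is that the $n$-th coefficient of a suitable power of $f$ has denominator $O(e^{\epsilon n})$, with $\epsilon>0$ as small as we please (Lemmas \ref{factor} and \ref{denom}). The second is that invariance under a second parabolic transformation improves Cauchy's estimate for a leading Fourier coefficient by a fixed exponential factor (Lemma \ref{jensen}). The box principle then yields a polynomial relation between $f$ and $j$.

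\medskip
The plan of weighing denominators against an analytic bound is that of Andr\'e's algebraicity criterion (\cite{A}, Th\'eor\`eme 5.4.3). Lemma \ref{jensen} is an elementary form of the overconvergence used in \cite{CDT1}, Sect.~1.1, where the idea is traced to Ihara. The final count is of the kind found in Perelli and Zannier \cite{PZ} and in \cite{CDT2}, Appendix B. Taking $p$-power multiples to make an exponential converge is a standard $p$-adic device. The step for which we know no earlier source is the factorization in Lemma \ref{factor}. It makes that device applicable when $f$ has zeros, and so keeps the whole argument in one variable.

\medskip
The results are stated in Section 2 and proved in Section 3.

\section{Statement of results}

We shall prove the following.

\begin{thm}\label{thm1}
Let $f$ be a normalized PGMF on a congruence subgroup $\Gamma$. Suppose that its Fourier coefficients are rational and that only finitely many primes occur in their denominators. Then the character $\chi$ of $f$ has finite order.
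\end{thm}

Write $P\Gamma$ for the image of $\Gamma$ in $P\Gamma_1:=PSL_2(\Z)$, $c_\Gamma$ for the number of its cusps and $[x]$ for the largest integer not exceeding $x$, and put
$$\kappa_\Gamma:=\Big[\frac16[P\Gamma_1:P\Gamma]\Big]+1-c_\Gamma.$$
The main theorem of \cite{KoM2} is the second assertion of the next statement.

\begin{cor}\label{cor2}
Under the hypotheses of Theorem \ref{thm1} we have $f_1=f$ and $f_0=1$ in (1). In particular, $\chi$ has finite order if, and only if, the coefficients $a_1(n)$ of $f_1$ with $h\leq n\leq\kappa_\Gamma+h$ are algebraic.
\end{cor}

We point out that the denominators need not be bounded. If $\lambda=16q_2-128q_2^2+\dots$ is Legendre's modular function, then $(1-\lambda)^{1/3}$ is a PGMF on $\Gamma(6)$ whose coefficients lie in $\Z[1/3]$ and have unbounded denominators.

\section{Proof of Theorem \ref{thm1}}

Replacing $N$ by a multiple only inserts zeros among the $a(n)$, and $\chi$ has finite order as soon as its restriction to a subgroup of finite index does. So we may take $\Gamma=\Gamma(N)$. We write $q:=q_N$ and $\theta:=q\,\frac{d}{dq}$. As usual, $\Delta$ is the discriminant function and $j$ the modular invariant.

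\medskip
Differentiating the transformation law of $f$ shows that
$$g:=\frac{\theta f}{f}$$
is a meromorphic modular form of weight $2$ on $\Gamma$ with trivial character. It has rational Fourier coefficients and is holomorphic at the cusps. Its poles in $\HH$ are simple and are exactly the zeros of $f$. These are finite in number modulo $\Gamma$, since $f$ is meromorphic at the cusps.

\medskip
Let $R:=\Q\otimes\Z((q))$ be the ring of formal Laurent series over $\Q$ with bounded denominators. We use the classical fact that for every even $k\geq2$ the space of cusp forms of weight $k$ on $\Gamma(N)$ has a basis with Fourier coefficients in $\Z$ (\cite{Sh}, Thm.~3.52). Fix a $\Q$-linear map $\ell:\C\to\Q$ with $\ell(1)=1$, and let it act on series coefficientwise. On expanding a cusp form $B$ in such a basis, we see that $\ell(B)$ is a cusp form of the same weight and lies in $R$. In particular, if $B$ has rational coefficients then $B=\ell(B)\in R$.

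\begin{lemma}\label{factor}
There are series $U=q^h+\dots$ and $\sum_{n\geq1}b(n)q^n$ in $R$ such that, as formal series,
$$f=U\exp(W),\qquad W:=\sum_{n\geq1}\frac{b(n)}{n}q^n.\leqno(2)$$
\end{lemma}

\begin{pf}
Let $S\subset R$ be the set of cusp forms $B$ on $\Gamma$, of any even weight, which have rational coefficients and for which $B/f$ is holomorphic on $\HH$. Let $I$ be the ideal of $R$ generated by $S$. The series $U$ will be a generator of $I$.

\medskip
First, $I\neq0$. Choose a monic $Q\in\C[X]$ such that $Q(j)$ vanishes at the zeros of $f$ in $\HH$, and put $A:=\Delta^{1+\deg Q}Q(j)$. Then $A$ and $gA$ are cusp forms, hence so are $\ell(A)$ and $\ell(gA)=g\,\ell(A)$. Therefore $\ell(A)$ vanishes at every pole of $g$, and a sufficiently high power of it lies in $S$. It is non-zero because its leading coefficient is $1$.

\medskip
Secondly, $I$ is stable under $\nabla:=\theta-g$. The function $E:=\theta\Delta/(12\Delta)$ is holomorphic on $\HH$ and lies in $R$. Let $B\in S$ have weight $k$. Both the Serre derivative $\theta B-kEB$ and $gB=(\theta f)(B/f)$ are cusp forms of weight $k+2$ with rational coefficients. Their difference $\nabla B-kEB$ belongs to $S$, because
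$$\frac{\nabla B-kEB}{f}=\theta\Big(\frac Bf\Big)-kE\,\frac Bf$$
is holomorphic on $\HH$. Thus $\nabla B\in I$. The rule $\nabla(VB)=(\theta V)B+V\nabla B$ for $V\in R$ now gives $\nabla I\subset I$.

\medskip
Thirdly, $I$ is principal, by the familiar division argument for Laurent series (cf.\ \cite{Sa}). Indeed, the leading coefficients of the non-zero elements of $I_0:=I\cap\Z((q))$ form, together with $0$, an ideal of $\Z$. Take $U\in I_0$ whose leading coefficient generates this ideal. The leading term of any non-zero element of $I_0$ can be removed by subtracting an integer multiple of some $q^nU$, and the difference is again in $I_0$. Iterating, we obtain $I_0=U\Z((q))$, so that $I=UR$.

\medskip
Multiplying by a unit $cq^n$ of $R$, we may arrange that $U=q^h+\dots$. As $\nabla U\in UR$, we have
$$\frac{\theta(f/U)}{f/U}=g-\frac{\theta U}{U}=-\frac{\nabla U}{U}\in R.$$
Since $f/U=1+\dots$, this series has the form $\sum_{n\geq1}b(n)q^n$. Formal integration gives (2).
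\end{pf}

\bigskip
By hypothesis there is a squarefree integer $M>1$ such that the coefficients of $f$ and $U$ lie in $\Z[1/M]$. So do those of $f/U$, since $U$ has leading coefficient $1$. For $\epsilon>0$ put
$$R_\epsilon:=\Big\{\sum c(n)q^n\in\Q((q))\ :\ M^{[\epsilon n]}c(n)\in\Z\ \mbox{ for all }n\in\Z\Big\}.$$
This is a ring, because $[x]+[x']\leq[x+x']$. Every element of $R$ has a positive integer multiple in $R_\epsilon$: clear denominators, and then multiply by a power of $M$ to take care of the finitely many terms with $n<0$.

\begin{lemma}\label{denom}
For every $\epsilon>0$ there are positive integers $m$ and $d$ such that $d\cdot f^m\in R_\epsilon$.
\end{lemma}

\begin{pf}
The $b(n)$ have bounded denominators and $\ord_p(n)\leq\log_2n$. So if $m$ is a sufficiently high power of $M$, then
$$\ord_p\big(m\,b(n)/n\big)\geq1-\epsilon n\qquad(n\geq1,\ p\mid M).$$
For $p\mid M$ and $k\geq0$, the coefficient of $q^n$ in $(mW)^k/k!$ therefore has $p$-adic order at least
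$$k-\epsilon n-\ord_p(k!)\geq-\epsilon n,$$
and hence at least $-[\epsilon n]$. The same is then true of the coefficient of $q^n$ in $\exp(mW)=(f/U)^m$. This coefficient lies in $\Z[1/M]$, so $(f/U)^m\in R_\epsilon$. It remains to choose $d$ with $d\cdot U^m\in R_\epsilon$.
\end{pf}

\bigskip
We come to the analytic ingredient. Put
$$y:=\frac1{4N^3},\qquad r:=e^{-2\pi y/N}<1,\qquad \|F\|:=\max_{|q|=r}|F|.$$
If $F=\sum c(n)q^n$ is holomorphic on $\HH$, Cauchy's estimate reads $|c(n)|\leq r^{-n}\|F\|$. Under one further invariance, the sign of the exponent can be reversed for the leading coefficient.

\begin{lemma}\label{jensen}
Let $F=\sum_{n\geq\nu}c(n)q^n$ be holomorphic on $\HH$, with $\nu\geq0$ and $c(\nu)\neq0$. If $F$ is invariant under $z\mapsto z/(Nz+1)$, then
$$|c(\nu)|\leq r^{\nu}\|F\|.$$
\end{lemma}

\begin{pf}
The function $G:=F/q^\nu$ is holomorphic for $|q|<1$. By the maximum principle $|G|\leq r^{-\nu}\|F\|$ for $|q|\leq r$, and consequently
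$$|F(z)|\leq e^{-2\pi\nu}\|F\|\leqno(3)$$
whenever $\Im z\geq N+y$. Now if $z=x+iy$ with $|x+1/N|\leq y$, then
$$\Im\frac{z}{Nz+1}=\frac{y}{|Nz+1|^2}\geq\frac1{2N^2y}=2N\geq N+y.$$
By invariance, (3) holds at these points $z$ as well. They fill an arc which makes up the fraction $2y/N$ of the circle $|q|=r$. Jensen's inequality says that $\log|G(0)|$ is at most the mean of $\log|G|$ over this circle. Hence
$$\log|c(\nu)|\leq\log\|F\|-\nu\log r-\frac{2y}{N}\cdot2\pi\nu=\log\|F\|+\nu\log r,$$
as asserted.
\end{pf}

\bigskip
We can now prove the Theorem. Fix $\epsilon>0$ so small that
$$M^\epsilon r<1.$$
By Lemma \ref{denom}, and since $j\in R$, there are positive integers $m$ and $d$ such that
$$u:=d\cdot f^m,\qquad v:=d\cdot j$$
both lie in $R_\epsilon$. These functions are holomorphic on $\HH$. They are invariant under $z\mapsto z/(Nz+1)$, because $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)\in\Gamma$ is parabolic of trace $2$.

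\medskip
Let $D$ be a large integer. The constants $C$, $C_1$, $K$ below depend neither on $D$ nor on the polynomial $P$. Consider
$$F=P(u,v)=\sum c(n)q^n\in R_\epsilon,$$
where $P\in\Z[X,Y]$ has degree less than $D$ in each variable and coefficients of absolute value less than $D$. Then
$$\|F\|\leq D^3\max(1,\|u\|,\|v\|)^{2D}\leq C^D.$$
Suppose that $F\neq0$, and let $c(\nu)q^\nu$ be its leading term. Clearly $\nu\geq-(m|h|+N)D$. If $\nu\geq0$, then Lemma \ref{jensen} gives
$$1\leq M^{[\epsilon\nu]}|c(\nu)|\leq(M^\epsilon r)^\nu C^D.$$
As $M^\epsilon r<1$, there is an integer $K\geq1$ such that $|\nu|\leq KD$ in all cases. In other words,
$$c(n)=0\ \mbox{ for all }|n|\leq KD\quad\Longrightarrow\quad F=0.\leqno(4)$$

\medskip
On the other hand, for $|n|\leq KD$ Cauchy's estimate bounds the absolute value of the integer $M^{[\epsilon n]}c(n)$ by $(M^\epsilon/r)^{KD}C^D=C_1^D$. So the vector $(c(n))_{|n|\leq KD}$ takes at most
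$$(2C_1^D+1)^{2KD+1}=e^{O(D^2)}$$
values. But $D^{D^2}$ of our polynomials have all their coefficients in $\{0,1,\dots,D-1\}$. For large $D$, two of these must give the same vector. Applying (4) to their difference, we obtain a polynomial $P\neq0$ with
$$P(u,v)=0.\leqno(5)$$

\medskip
Since $u\neq0$ and $v$ is not constant, there is $z_0\in\HH$ such that $u(z_0)\neq0$ and $P(X,v(z_0))$ is not the zero polynomial. Evaluating (5) at $\gamma z_0$, we find that $\chi(\gamma)^mu(z_0)$ is a root of this polynomial for every $\gamma\in\Gamma$. Hence $\chi^m$ takes only finitely many values, and $\chi$ has finite order. Theorem \ref{thm1} is proved.

\bigskip
Finally we deduce Corollary \ref{cor2}. A character of finite order is unitary, so $f=f\cdot1$ is the canonical decomposition of $f$. Thus $a_1(n)=a(n)$ is rational for every $n$, and the two conditions in the Corollary are both satisfied.

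\end{document}
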